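\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title{Enumerating Maximal Induced Subgraphs with One Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao [arXiv 2020; ESA 2023] studied how to list the maximal induced subgraphs, and the maximal connected induced subgraphs, that belong to a hereditary graph class. His main theorem asserts polynomial delay for interval graphs and nine other classes. It asserts incremental polynomial time for five more classes, and for every class with finitely many forbidden induced subgraphs. We give a short proof, based on one algorithm, of all of this theorem except for one clause, which we show to be false unless $\mathrm{P}=\mathrm{NP}$. The exception is the connected variation for an arbitrary finite set of forbidden induced subgraphs. We prove that clause when each forbidden graph has at most two components, and we give a counterexample with a single forbidden graph of four components.
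\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cP$ be a hereditary graph class, that is, a class closed under deleting vertices. In the \emph{maximal induced $\cP$ subgraphs} problem we are given a graph $G$ on $n$ vertices, and we have to list the inclusion-wise maximal vertex sets that induce a graph in $\cP$. In its \emph{connected variation} we list the maximal vertex sets that induce a connected graph in $\cP$. The sets to be listed are the \emph{solutions}.

The output may be exponentially long, so efficiency is measured against it~\cite{jyp}. An algorithm takes \emph{polynomial total time} if it is polynomial in $n$ and the number of solutions. It takes \emph{incremental polynomial time} if, after $s$ outputs, it produces the next one or stops within time polynomial in $n$ and $s$. It has \emph{polynomial delay} if this time is polynomial in $n$ alone. We prove the following, where $p$, $d$, and $\cF$ are fixed.

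\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item Both variations admit polynomial delay for interval, trivially perfect, split, complete split, pseudo-split, threshold, cluster, complete bipartite, and complete $p$-partite graphs, and for graphs of maximum degree at most $d$.
\item Both variations admit incremental polynomial time for wheel-free graphs, unit interval graphs, block graphs, $3$-leaf powers, and basic $4$-leaf powers.
\item For every finite set $\cF$ of graphs, the maximal induced $\cF$-free subgraphs problem admits incremental polynomial time. So does its connected variation, provided that each graph in $\cF$ has at most two components.
\end{enumerate}
\end{theorem}

This is the main theorem of Cao~\cite[Theorem~1.1]{cao} with one difference: there, (iii) is stated without the proviso. \emph{We do not prove that unrestricted statement, and it cannot be proved without proving $\mathrm{P}=\mathrm{NP}$.}

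\begin{theorem}\label{thm:hard}
Let $F$ be the disjoint union of three triangles and a claw. Unless $\mathrm{P}=\mathrm{NP}$, the maximal connected induced $F$-free subgraphs of a graph cannot be listed in polynomial total time.
\end{theorem}

\paragraph{One algorithm.}
The algorithm sorts the vertices of $G$ into a constant number of types. The type of a vertex records its adjacency to a few guessed vertices and its membership in a few sets taken from earlier solutions. The algorithm tries every union of types, and extends those that lie in $\cP$ to solutions.

For correctness, take a minimal set $H$ that ought to lie in some output solution but does not. We choose the types so that the union of the types occurring in $H$, called its \emph{hull}, is still in $\cP$. The algorithm has tried this hull, which is a contradiction. If the types come from one solution, the delay is polynomial. If they come from several, we get incremental polynomial time. Both variations are handled at once.

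\paragraph{Interval graphs.}
The hardest case in \cite{cao} is that of interval graphs. There the vertices of a target solution are added from left to right. Adding one may expel earlier ones, and the recursive process that restores them is analyzed by means of \emph{retaliation-free paths}. We instead choose the vertices to be added last: at most three, from a minimal module. Every interval order of the other vertices leaves room for them, so no vertex of the target is expelled. This also answers the question of Conte et al.~\cite[Section~8]{proximity} whether interval subgraphs can be listed directly by proximity search.

\paragraph{Incremental polynomial time.}
The proof in \cite{cao} descends through a hierarchy of \emph{$t$-restricted} instances, in which $t$ given vertices belong to every forbidden subgraph. It then converts polynomial total time into incremental polynomial time, and transfers results between the two variations. We get a $t$-restricted instance in one step, by intersecting $t$ earlier solutions, and we need neither the conversion nor the transfer.

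\paragraph{Related work.}
Generating new solutions from old ones is the method of Schwikowski and Speckenmeyer~\cite{ss} and of Cohen, Kimelfeld, and Sagiv~\cite{cks}. The closest framework to ours is the proximity search of Conte and Uno~\cite{conte-uno,proximity}, from which we take the insertion of a simplicial vertex for chordal graphs. The paper~\cite{proximity} also obtains polynomial delay for unit interval graphs, which is stronger than Theorem~\ref{thm:main}(ii) for that class. Inserting a twin is the idea of Brosse et al.~\cite{brosse} for cographs. The first half of Theorem~\ref{thm:main}(iii) is due to Eiter and Gottlob~\cite{eg}, and combining a bounded number of earlier solutions is akin to the use of conformality in hypergraph dualization~\cite{eg,begk}. The notion of a $t$-restricted instance is Cao's, as is the use of modules for the interval problem. Lemmas~\ref{lem:rigid} and~\ref{lem:prime} are classical, and we include their proofs for completeness. We do not optimize exponents or space.

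\paragraph{Outline.}
Section~\ref{sec:pre} presents the algorithm. Section~\ref{sec:delay} proves Theorem~\ref{thm:main}(i), Section~\ref{sec:inc} proves (ii) and (iii), and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. The appendix lists the descriptions of the classes that we use.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. We identify a vertex set $X$ with the subgraph it induces, and write $X+v$, $X-v$, and $N_X(v)=N(v)\cap X$. A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them. Two vertices that no vertex distinguishes are \emph{twins}; they are \emph{true} twins if adjacent and \emph{false} twins otherwise. A vertex is \emph{simplicial} if its neighbors form a clique. A \emph{hole} is an induced cycle of length at least four, and a graph without holes is \emph{chordal}. We write $P_4$ and $C_4$ for the path and the cycle on four vertices.

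We use three textbook facts. A $P_4$-free graph with at least two vertices has twins~\cite{cographs}. A nonempty chordal graph has a simplicial vertex, and its maximal cliques can be listed in polynomial time~\cite{golumbic}. An interval graph is chordal, and an interval model for it can be found in polynomial time~\cite{bl}.

The class $\cP$ is always hereditary and recognizable in polynomial time. A subset of $V(G)$ is a \emph{$\cP$ set} if it induces a graph in $\cP$, and an \emph{obstruction} otherwise. A set is \emph{feasible} if it is a $\cP$ set and, in the connected variation, connected. The empty set counts as feasible. If one feasible set is properly contained in another, then some vertex of the latter can be added to the former without losing feasibility. Hence any feasible set can be \emph{extended} greedily to a solution in polynomial time.

\subsection{Hulls}

A \emph{pattern} consists of a vertex set $W$ and a list of vertex sets $A_1,\dots,A_k$. Its \emph{size} is $|W|+k$. Each vertex of $W$ forms a \emph{type} by itself. Two vertices outside $W$ have the same type if they have the same neighbors in $W$ and belong to the same sets $A_i$. There are at most $|W|+2^{|W|+k}$ types. The \emph{hull} of a set $H$ is the union of the types that meet $H$.

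\begin{proposition}\label{prop:hull}
Let $U$ be the hull of $H$.
\begin{enumerate}[(i)]
\item We have $H\subseteq U$ and $U\cap W=H\cap W$, and each vertex of $U\setminus W$ has the type of a vertex of $H\setminus W$.
\item If $w\in W$ and $N_H(w)\subseteq W$, then $N_U(w)=N_H(w)$.
\item If $Z\subseteq W$ and $H\setminus Z\subseteq A_i$, then $U\setminus Z\subseteq A_i$.
\item Adding vertices or sets to the pattern can only shrink the hull.
\end{enumerate}
\end{proposition}
\begin{proof}
Items (i) and (iv) are immediate from the definition, and (i) implies (ii) and (iii).
\end{proof}

\subsection{The algorithm}

We attach to each solution $S$ a list of subsets of $S$, its \emph{marks}, computable from $S$ in polynomial time. The set $S$ itself is always a mark. Further marks are specified for the classes that need them. The algorithm has two constant parameters $c$ and $t$.

\begin{center}
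\fbox{\begin{minipage}{.9\textwidth}
Extend the empty set to a solution and put it in a queue. While the queue is nonempty:
\begin{enumerate}
\item Remove a solution $S$ from the queue and output it.
\item Try every pattern of size at most $c$ whose sets $A_i$ are marks of $S$ and of at most $t-1$ solutions output earlier. For each, try every union $U$ of types.
\item Whenever $U$ is a $\cP$ set, extend it to a solution. (In the connected variation, extend each component of $U$.) Put the result in the queue unless it has been seen before.
\end{enumerate}
\end{minipage}}
\end{center}

Let $\cS$ be a nonempty family of solutions. A set is \emph{critical} for $\cS$ if it is minimal among the feasible sets contained in no member of $\cS$.

\begin{lemma}\label{lem:algorithm}
Suppose that, for all $G$ and $\cS$, every critical set has a hull that is a $\cP$ set, for some pattern of size at most $c$ whose sets are marks of at most $t$ members of $\cS$. Then the algorithm lists all solutions in incremental polynomial time, and with polynomial delay if $t=1$.
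\end{lemma}
\begin{proof}
Store the solutions seen so far in a trie. The $s$th round then takes time $s^{t-1}n^{O(1)}$.

Let $\cS$ be the family of solutions output. If some solution is missing, then there is a critical set $H$. Its pattern was tried no later than the round in which the last of the solutions involved was output. Its hull was one of the sets $U$, so some solution containing $H$ entered the queue, a contradiction.
\end{proof}

Until the end of Section~\ref{sec:inc}, we fix $\cS$ and a critical set $H$, and we look for a hull $U$ of $H$ that is a $\cP$ set. All patterns will have constant size and use marks of members of $\cS$. If $|H|$ is bounded by a constant, then $W=H$ gives $U=H$. In particular, we may assume $|H|\ge 2$.

Call $z\in H$ \emph{removable} if $H-z$ is feasible. By minimality, $H-z$ is then contained in a member of $\cS$, which we denote by $S_z$. Proposition~\ref{prop:hull}(iii) gives the following.
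\begin{equation}\label{eq:z}
\text{If $z\in W$ and $S_z$ is in the pattern, then $U-z\subseteq S_z$, so every obstruction in $U$ contains $z$.}
\end{equation}
In the ordinary variation all vertices are removable. In the connected variation the removable vertices are those that are not cutvertices of $H$. They include twins, simplicial vertices, the leaves of any spanning tree, and the vertices farthest from any given vertex.

When $\cP$ consists of chordal graphs, we let the maximal cliques of a solution be among its marks.

\begin{lemma}\label{lem:chordal}
If $\cP$ consists of chordal graphs and $v$ is simplicial in $H$, then $H$ has a chordal hull that uses only marks of $S_v$.
\end{lemma}
\begin{proof}
Take $W=\{v\}$, the set $S_v$, and a maximal clique $Q$ of $S_v$ that contains $N_H(v)$. Every neighbor of $v$ in $U$ has the type of a neighbor of $v$ in $H$, and hence lies in $Q$. Thus $v$ is simplicial in $U$ and lies on no hole. By \eqref{eq:z}, $U$ has no hole.
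\end{proof}

\section{Enumeration with polynomial delay}\label{sec:delay}

In this section every pattern uses the marks of a single solution. Together with Lemma~\ref{lem:algorithm} for $t=1$, Lemmas~\ref{lem:easy} and~\ref{lem:interval} prove Theorem~\ref{thm:main}(i).

\subsection{Trivially perfect graphs and other simple classes}

\begin{lemma}\label{lem:easy}
For each class in Theorem~\ref{thm:main}(i) other than interval graphs, $H$ has a hull that is a $\cP$ set and uses the marks of one solution.
\end{lemma}
\begin{proof}
In each case we choose a removable vertex $v$ and a set $W\ni v$, and we put $S_v$ in the pattern. Thus $U-v\subseteq S_v$.

\emph{Trivially perfect, cluster, and complete $p$-partite graphs.}
These graphs are $P_4$-free, so $H$ has twins $u,v$. Take $W=\{u,v\}$. Then $u$ and $v$ are twins in $U$ as well, so $U$ arises from the $\cP$ set $U-v$ by adding a twin of $u$.
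\begin{itemize}
\item Cluster graphs are closed under adding true twins and isolated vertices. If $u,v$ are false twins, then $v$ is isolated in $H$, and hence in $U$.
\item Complete $p$-partite graphs, including the case $p=2$, are closed under adding false twins. We may assume $|H|>p$, and so we can choose $u,v$ to be false twins.
\item For trivially perfect graphs we must exclude $P_4$ and $C_4$. As $U-u$ is isomorphic to $U-v$, every obstruction in $U$ contains both twins. A $P_4$ has no twins and a $C_4$ has no true twins. If $u,v$ are false twins, then $v$ is simplicial in $H$, because $H$ has no $C_4$. Adding the clique from Lemma~\ref{lem:chordal} to the pattern then excludes $C_4$ too.
\end{itemize}

\emph{Threshold graphs.}
Let $u$ be isolated or universal in $H$, and let $v$ be isolated or universal in $H-u$. If $H$ is connected, then $u$ is universal, so $v$ is removable. Take $W=\{u,v\}$. Then $u$ is isolated or universal in $U$, and so is $v$ in $U-u$. Since $U-u-v$ is a threshold graph, so is $U$.

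\emph{Maximum degree at most $d$.}
Let $v$ be removable, and let $W$ consist of the vertices within distance two of $v$ in $H$. By Proposition~\ref{prop:hull}(ii), $v$ and its neighbors have the same degrees in $U$ as in $H$. Every other vertex of $U$ lies in $S_v$ together with all its neighbors in $U$.

\emph{Split, complete split, and pseudo-split graphs.}
Each of these classes is described by a partition $(C,I,R)$ into a clique, an independent set, and a set that is empty or a $5$-cycle, with conditions on the adjacency of pairs of vertices (see the appendix). Fix such a partition for each solution, and let $C$ and $I$ be marks.

Let $v$ be removable, and let $(C,I,R)$ and $(C',I',R')$ be partitions of $S_v$ and $H$, respectively. Put $C$ and $I$ in the pattern, and take
\[
W=\{v\}\cup R'\cup(H\cap R)\cup(C\cap I')\cup(I\cap C').
\]
A clique and an independent set share at most one vertex, so $|W|\le 13$. Every vertex of $H\setminus W$ lies in $C\cap C'$ or in $I\cap I'$. Partition $U$ by placing the vertices of $W$ as in $H$ and the others as in $S_v$. Pairs inside $W$ satisfy the conditions because they do in $H$, and pairs outside $W$ because they do in $S_v$. Finally, a vertex of $U\setminus W$ is in the same part, and has the same neighbors in $W$, as some vertex of $H\setminus W$.
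\end{proof}

\subsection{Interval graphs}

A \emph{model} of an interval graph assigns a closed interval $[l(x),r(x)]$ to each vertex $x$, so that two intervals meet exactly when their vertices are adjacent. We take all endpoints to be distinct. The \emph{order} of a model records, for each nonadjacent pair, which interval lies to the left.

A \emph{module} is a vertex set in which no two vertices are distinguished by a vertex outside it. It is \emph{nontrivial} if it has at least two vertices and is not the whole graph. A graph with at least three vertices and no nontrivial module is \emph{prime}. A prime graph is connected and has no twins. Hence it contains a $P_4$, which is itself prime. We start with two classical lemmas.

\begin{lemma}[\cite{gallai,hsu}]\label{lem:rigid}
Any two models of a prime interval graph have equal or opposite orders.
\end{lemma}
\begin{proof}
Let $V$ be the vertex set. Color a nonadjacent pair red if the two orders agree on it, and blue otherwise. Two adjacent non-neighbors of a vertex $y$ lie on the same side of $y$ in every model, so they form pairs of the same color with $y$. Therefore the two vertices of a red pair can only be distinguished by a vertex in the same component of the red graph. So each red component is a module, and likewise each blue component. If both colors occur, then by primality every vertex is in pairs of both colors.

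Now take a maximal connected set $C$ for which $D=V\setminus(C\cup N(C))$ is nonempty. By maximality, every vertex of $N(C)$ is adjacent to all of $D$. Thus $D$ is a module, and hence a single vertex $s$. The non-neighbors of $s$ form the connected set $C$, so all pairs containing $s$ have the same color. Hence only one color occurs.
\end{proof}

\begin{lemma}[\cite{er,st}]\label{lem:prime}
A prime graph with at least five vertices has a prime induced subgraph with one or two vertices fewer.
\end{lemma}
\begin{proof}
Let $R$ be a largest proper subset that is prime, and suppose that at least three vertices lie outside $R$. For $w\notin R$, the graph $R+w$ has a nontrivial module, which meets $R$ in a single vertex or in all of $R$. So either $w$ is a \emph{copy} of some $u\in R$, meaning that $w$ and $u$ have the same neighbors in $R-u$, or $w$ is \emph{uniform}, meaning that it is adjacent to all or none of $R$. A copy of $u$ is neither uniform nor a copy of another vertex $u'$, since otherwise $R-u$ or $\{u,u'\}$ would be a module of $R$.

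There exist $u\in R$, a copy $w$ of $u$, and a vertex $y\notin R$ that distinguishes $u$ from $w$ and is not a copy of $u$. If uniform vertices exist, this holds because all the other vertices do not form a module. If none exists, it holds because a vertex of $R$ that has copies does not form a module with them.

The graph $R+w+y$ has a nontrivial module $M$, which contains all of $R$ or at most one vertex of $R$. Each case is impossible.
\begin{itemize}
\item If $R\subseteq M$, then $w\in M$ because $w$ is not uniform, and then $y\in M$. So $M$ is trivial.
\item If $|M\cap R|\le1$ and $w\in M$, then $M\cap R\subseteq\{u\}$. As $M\ne\{u,w\}$, we have $y\in M$. So $y$ agrees with $w$ on $R-u$, and is a copy of $u$.
\item If $M=\{x,y\}$ with $x\in R$, then $y$ is a copy of $x$, so $x\ne u$. As $x$ does not distinguish $u$ from $w$, neither does $y$.\qedhere
\end{itemize}
\end{proof}

We can now choose the vertices that are added last.

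\begin{lemma}\label{lem:last}
Every interval graph $H$ with at least two vertices has a proper subset $W$ with $1\le|W|\le3$ such that
\begin{enumerate}[(i)]
\item $H\setminus W$ is connected if $H$ is; and
\item for each model of $H\setminus W$, some model of $H$ induces the same order on $H\setminus W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a minimal module of $H$ with at least two vertices, possibly $H$ itself. A module of $M$ is a module of $H$, so either $|M|=2$ or $M$ is prime. Let $R$ be a single vertex of $M$ if $|M|\le4$, and otherwise the prime subgraph of $M$ given by Lemma~\ref{lem:prime}. Set $W=M\setminus R$. Since $R$ is a nonempty connected part of the module $M$, (i) holds.

Take a model of $H\setminus W$. If $M$ is a pair of true twins, add a slightly shifted copy of the interval of $R$. Otherwise $M$ has two nonadjacent vertices, so $N(M)$ is a clique, because $H$ has no $C_4$. The intervals of $N(M)$ and of any one vertex of $R$ thus have a common subinterval $J$. Replace the intervals of $R$ by a model of $M$ drawn inside $J$. By Lemma~\ref{lem:rigid}, after reflecting it if necessary, this model orders $R$ as before. The old intervals of $R$ cover a single interval containing $J$, and every vertex outside $M\cup N(M)$ lies entirely to one side of it. So we have a model of $H$, and the order on $H\setminus W$ is unchanged.
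\end{proof}

Fix a model for each solution $S$. Its marks include the sets $\{x\in S: l(x)<a\}$ and $\{x\in S: r(x)<a\}$ for real numbers $a$. There are $O(n)$ different sets of this form.

\begin{lemma}\label{lem:interval}
For interval graphs, $H$ has a hull that is a $\cP$ set and uses the marks of one solution.
\end{lemma}
\begin{proof}
Take $W$ from Lemma~\ref{lem:last}. The set $X=H\setminus W$ is feasible, so it lies in some $S\in\cS$. Let $\mu$ be the fixed model of $S$, and let $\nu$ be a model of $H$ with the same order on $X$.

Read the endpoints of $X$ from left to right, and group them into maximal \emph{runs} of left endpoints and of right endpoints. The order of a model determines how every left endpoint compares with every right endpoint. Hence $\mu$ and $\nu$ have the same runs in the same sequence, and differ only within runs. After rescaling $\nu$ monotonically, we can cut the line into segments of the form $[a,b)$ so that each segment holds one run, the same in both models.

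Call a segment \emph{special} if it contains an endpoint of $W$ in $\nu$. There are at most six special segments, and their ends divide the line into \emph{zones}. Our pattern consists of $W$, the set $S$, and the at most $24$ marks at these ends. Then $U\setminus W\subseteq S$. Moreover, each $x\in U\setminus W$ has a partner $x'\in X$ that has the same neighbors in $W$, and whose left and right endpoints in $\mu$ lie in the same zones as those of $x$. In particular, the endpoints of $U\setminus W$ in any one special segment are all left endpoints or all right endpoints.

Give the vertices of $W$ their intervals from $\nu$. Give each $x\in U\setminus W$ its interval from $\mu$, but move any endpoint that lies in a special segment onto the corresponding endpoint of $x'$ in $\nu$. Every endpoint stays in its zone, so no left endpoint passes a right endpoint. Adjacency within $U\setminus W$ is therefore still represented correctly.

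Each endpoint of $x$ now either coincides with the corresponding endpoint of $x'$ in $\nu$, or shares with it a zone that contains no endpoint of $W$. So $x$ meets the same intervals of $W$ as $x'$ does in $\nu$, and these are exactly its neighbors in $W$. Thus $U$ is an interval graph.
\end{proof}

The proof used only that $H$ is feasible and that $S$ contains $H\setminus W$. Repeating Lemma~\ref{lem:last} on a target solution gives a chain of feasible sets $H_0\supset H_1\supset\dots\supset\emptyset$, where $H_0$ is the target. From any solution containing $H_{i+1}$, one round of the algorithm produces a solution containing $H_i$. This is a proximity search in the sense of~\cite{proximity}.

\section{Enumeration in incremental polynomial time}\label{sec:inc}

Let $Z$ be a set of removable vertices, and let the pattern contain $Z$ in $W$ and all the sets $S_z$ with $z\in Z$. By \eqref{eq:z},
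\begin{equation}\label{eq:Z}
\text{every obstruction in $U$ contains all of $Z$.}
\end{equation}
If $Z$ is large, this excludes all small obstructions. The next lemma deals with the case in which no large $Z$ exists.

\begin{lemma}\label{lem:few}
Let $q$ and $k$ be constants. If $H$ has fewer than $q$ removable vertices, then it has a hull in which no obstruction consists of one or two components of diameter at most $k$.
\end{lemma}
\begin{proof}
In the ordinary variation $|H|<q$, so consider the connected one. The edges at a vertex $x$ extend to a spanning tree of $H$ with at least $|N_H(x)|$ leaves. Hence all degrees in $H$ are less than $q$. If $H$ has diameter at most $k$, then $|H|$ is bounded and we are done.

Otherwise, two vertices $z,z'$ at maximum distance in $H$ are removable and more than $k$ apart. Let $Z$ be the set of all removable vertices, and let $W$ consist of the boundedly many vertices within distance $k$ of $Z$ in $H$. Use the sets $S_y$ for $y\in Z$. By Proposition~\ref{prop:hull}(ii), every path in $U$ that starts in $Z$ and has length at most $k$ stays in $H$.

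An obstruction of the stated kind contains $z$ and $z'$ by \eqref{eq:Z}. Its components containing $z$ and $z'$ therefore lie in $H$, and they are distinct. So the whole obstruction lies in $H$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\cF$ be a finite set of graphs that are not in $\cP$. In the connected variation, assume that each has at most two components. Then $H$ has an $\cF$-free hull.
\end{lemma}
\begin{proof}
Let $q$ exceed the number of vertices of every graph in $\cF$. If $H$ has $q$ removable vertices, apply \eqref{eq:Z} to them. Otherwise, $|H|<q$ in the ordinary variation, and Lemma~\ref{lem:few} with $k=q$ applies in the connected variation.
\end{proof}

Lemmas~\ref{lem:algorithm} and~\ref{lem:finite} prove Theorem~\ref{thm:main}(iii). The assumption on components can also be dropped whenever $\cP$ excludes some path, because a connected $H$ then has bounded diameter.

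\subsection{Subclasses of chordal graphs}

Unit interval graphs, block graphs, $3$-leaf powers, and basic $4$-leaf powers are each the class of $\cF$-free chordal graphs for a finite set $\cF$ of connected graphs (see the appendix). Together with Lemma~\ref{lem:algorithm}, the next lemma proves Theorem~\ref{thm:main}(ii) for these four classes.

\begin{lemma}
If $\cP$ is the class of $\cF$-free chordal graphs for a finite set $\cF$ of connected graphs, then $H$ has a hull that is a $\cP$ set.
\end{lemma}
\begin{proof}
Merge the patterns of Lemmas~\ref{lem:chordal} and~\ref{lem:finite}, and apply Proposition~\ref{prop:hull}(iv).
\end{proof}

\subsection{Wheel-free graphs}

A \emph{wheel} is an induced cycle, possibly a triangle, together with a vertex adjacent to all of it. Thus a graph is wheel-free exactly when the neighborhood of every vertex is a forest.

\begin{lemma}
For wheel-free graphs, $H$ has a hull that is a $\cP$ set.
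\end{lemma}
\begin{proof}
Wheels have diameter at most two. By Lemma~\ref{lem:few}, we may assume that $H$ has four removable vertices $z_1,\dots,z_4$. We first extend them to a set $Z$ of at most five removable vertices with at most one common neighbor in $H$. Suppose that $z_1,\dots,z_4$ have a common neighbor $h\in H$.
\begin{itemize}
\item If $h$ is removable, add it. Two common neighbors of the five vertices would form a cycle with $z_1$ and $z_2$ in $N_H(h)$.
\item If $h$ is a cutvertex, take a component of $H-h$ that misses $z_1$, and add a vertex of this component farthest from $h$. This vertex is removable, and it shares no neighbor in $H$ with $z_1$ other than $h$.
\end{itemize}

Let $W$ consist of $Z$ and its common neighbor in $H$, if there is one, and use the sets $S_z$ for $z\in Z$. By \eqref{eq:Z}, every cycle in a neighborhood $N_U(x)$ with $x\in U$ passes through all of $Z-x$. No vertex of $U\setminus W$ is adjacent to all of $Z$, so such a cycle requires $x\in W$.

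For each $x\in W$ there is at most one such cycle. Indeed, two different cycles through $Z-x$ would contain three internally disjoint paths with the same two ends. These paths form three cycles with only two vertices in common, whereas $|Z-x|\ge3$.

We are left with at most six cycles, and each has a vertex outside $H$, because $H$ is wheel-free. Add one such vertex from each cycle to $W$. By Proposition~\ref{prop:hull}(i) and (iv), the new hull lies in $U$ and omits these vertices, so it is wheel-free.
\end{proof}

With Lemma~\ref{lem:algorithm}, this completes the proof of Theorem~\ref{thm:main}.

\section{Disconnected forbidden subgraphs}\label{sec:hard}

We reduce from a variant of a problem of Bienstock~\cite{bienstock}. L\'ev\^eque et al.~\cite[Theorem~2.3]{llmt} proved that the following is NP-complete: given a triangle-free graph and two nonadjacent vertices $x,y$ of degree two, decide whether some hole passes through both.

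\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given such an instance, replace $y$ by two vertices $y_1,y_2$ of degree one, one attached to each neighbor of $y$. The resulting graph $B$ is triangle-free. The answer is yes exactly when $B$ has an induced path from $y_1$ to $y_2$ through $x$.

Give each of $x,y_1,y_2$ a new neighbor, and join that neighbor to one vertex of a new triangle. Call the resulting graph $G$. It has exactly three triangles; let $T$ be the set of their nine vertices. The vertices that are neither in $T$ nor adjacent to $T$ are those of $B$. So a set $X\supseteq T$ is $F$-free if and only if $X\cap B$ has no induced claw. As $B$ is triangle-free, this means that $X\cap B$ has maximum degree at most two.

If $X\supseteq T$ is connected, then $X\cap B$ is connected and contains $x$, $y_1$, and $y_2$. If $X$ is also $F$-free, then $X\cap B$ is an induced path from $y_1$ to $y_2$ through $x$. Conversely, such a path and the twelve new vertices form a connected $F$-free set. Hence the answer is yes if and only if some solution contains $T$.

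For each $z\in T$, the graph $G-z$ has only two triangles and is $F$-free. A solution that misses $z$ is therefore a component of $G-z$. So if the answer is no, there are at most $9n$ solutions.

Suppose that an algorithm lists all $N$ solutions within $f(n,N)$ steps, where $f$ is an increasing polynomial. Run it on $G$ for $f(n,9n)$ steps. If it has not stopped, answer yes. If it has, check whether some output contains $T$. This decides an NP-complete problem in polynomial time.
\end{proof}

Conversely, finding a feasible set that lies in none of a given list of solutions is an NP search problem. Thus the unrestricted clause in \cite[Theorem~1.1 and Corollary~1.5]{cao} is equivalent to $\mathrm{P}=\mathrm{NP}$.

The gap in that paper is in the connected case of its Lemma~4.2. For a restricted instance $(G,Z)$, successors are defined only for solutions that contain $Z$, but the walk towards a target solution may pass through solutions that do not. In our instance, with $Z=T$, it is NP-hard to find even one solution containing $Z$. We leave open the case of forbidden graphs with at most three components.

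\appendix
\section{Appendix: Summary of graph classes}

The table gives the standard descriptions used above; see \cite{bls,golumbic} where no source is named. Every class in it can be recognized in polynomial time, and the partitions $(C,I,R)$ can be found in polynomial time.

\begin{center}
\begin{tabular}{lp{.66\textwidth}}
\toprule
Graph class & Description\\
\midrule
trivially perfect & no induced $P_4$ or $C_4$\\
cluster & disjoint union of cliques\\
complete $p$-partite & at most $p$ independent sets, with all edges between different sets\\
threshold & built by repeatedly adding an isolated or a universal vertex\\
pseudo-split & partition into a clique $C$, an independent set $I$, and a set $R$ that is empty or induces a $5$-cycle, with all edges between $R$ and $C$ and none between $R$ and $I$ \cite{mp}\\
split & as above, with $R=\emptyset$\\
complete split & as above, with $R=\emptyset$ and all edges between $C$ and $I$\\
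\midrule
unit interval & chordal, with no induced claw, net, or tent\\
block & chordal, with no induced diamond\\
$3$-leaf power & chordal, with no induced bull, dart, or gem \cite{dom}\\
basic $4$-leaf power & chordal, with none of eight specific connected graphs as an induced subgraph \cite{leaf}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
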